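\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Least squares reconstruction of smooth convex bodies]{On least squares reconstruction of smooth convex bodies from noisy support functions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least squares estimator of a convex body in $\R^d$ from $n$ noisy values of its support function in random directions. For $d\geq 6$, Kur, Rakhlin and Guntuboyina showed that its worst-case risk is $n^{-2/(d-1)}$, up to logarithms, which is larger than the minimax risk $n^{-4/(d+3)}$. We prove that it nevertheless converges at the minimax rate at every smooth body of positive curvature when $6\leq d\leq 9$, and at balls for all $d\geq 6$. For other smooth bodies of positive curvature in dimensions $d\geq 10$, we obtain the intermediate rate $n^{-8/(3(d-1))}$. We also show that two-sided curvature bounds alone do not improve the worst-case rate.
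\end{abstract}
\maketitle

\section{Introduction}

This note concerns least squares under a convexity constraint, in dimensions where the class of convex bodies is too large for entropy methods to give the minimax rate. We show that the estimator is polynomially more accurate at smooth bodies than these methods indicate. We first describe the model and what is known about it.

\subsection{Reconstructing a convex body from its support function}
Let $B$ be the closed unit ball of $\R^d$, let $S=\partial B$, and let $\mu$ be the uniform probability measure on $S$. The support function of a nonempty compact convex set $K$ is $h_K(x)=\max_{y\in K}x\cdot y$. Fix $R>0$ and put
$$\HH=\{h_K|_S:\ K\subset RB \text{ nonempty, compact and convex}\}.$$
This set is convex, invariant under rotations, and compact in $C(S)$. For an unknown $h_0\in\HH$, we observe
$$(U_i,Y_i),\qquad Y_i=h_0(U_i)+\xi_i,\qquad i=1,\dots,n.$$
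All the $U_i$ and $\xi_i$ are independent, and the $U_i$ have law $\mu$. The $\xi_i$ are copies of a centered sub-Gaussian variable $\xi$ that is not almost surely zero. A \emph{least squares estimator} is any measurable choice of
\begin{equation}\label{lse}
\hat h\in\operatorname*{argmin}_{h\in\HH}\sum_{i=1}^n (Y_i-h(U_i))^2.
\end{equation}
Its risk at $h_0$ is $\E\|\hat h-h_0\|^2$, where $\|\cdot\|$ is the norm of $L^2(\mu)$.

The method goes back to Prince and Willsky \cite{PW}. Gardner, Kiderlen and Milanfar \cite{GKM} proved the first convergence rates, for well-spread directions. In squared loss, these are $n^{-4/(d+3)}$ for $d\leq4$, the same up to a logarithmic factor for $d=5$, and $n^{-2/(d-1)}$ for $d\geq6$. For Gaussian noise, the worst case is described by the next two theorems.

\begin{thm}[Guntuboyina \cite{G}]\label{Gthm}
The minimax risk over $\HH$ is of order $n^{-4/(d+3)}$.
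\end{thm}

\begin{thm}[Kur--Rakhlin--Guntuboyina \cite{KRG}]\label{KRGthm}
If $d\geq6$, the worst-case risk of least squares is of order $n^{-2/(d-1)}$, up to logarithmic factors.
\end{thm}

Birg\'e and Massart \cite{BM} had found such a loss for other large classes. Kur, Gao, Guntuboyina and Sen \cite{KGGS} proved it for convex regression. Kur, Putterman and Rakhlin \cite{KPR} showed, under general hypotheses, that the variance of least squares has at most the minimax order, so that the loss must come from the bias.

Theorem \ref{KRGthm} concerns a supremum over bodies for each $n$. It leaves open what happens at a given smooth body. The known bounds that improve on $n^{-2/(d-1)}$ for $d\geq6$ do not, to our knowledge, cover any body of positive curvature, even the ball. We consider two questions.
\begin{quote}\it
({\bf Q1}) For $d\geq6$, does least squares converge at the minimax rate at the ball, or at other smooth bodies of positive curvature?

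({\bf Q2}) Are upper and lower bounds on the curvatures enough to improve the rate in Theorem \ref{KRGthm}?
\end{quote}

\subsection{The main results}
We extend functions on $S$ to $\R^d$ by homogeneity of degree one. H\"older norms are those of the extension on $\{1/2\leq|x|\leq2\}$. Along a great circle parametrized by arclength, we write
$$Lf=f''+f.$$
A continuous $f$ is a support function if and only if $Lf\geq0$, in the sense of distributions, on every great circle. For $a,\Lambda>0$ and $2\leq\beta\leq4$, our hypothesis is
\begin{equation}\label{hyp}
\|h_0\|_\infty\leq R/2,\qquad Lh_0\geq a\ \text{ on every great circle},\qquad \|h_0\|_{C^\beta}\leq\Lambda.
\end{equation}
The second condition says that all principal radii of curvature are at least $a$. Every body in $(R/2)B$ with smooth boundary and positive Gauss curvature satisfies \eqref{hyp} with $\beta=4$.

\begin{thm}\label{mthm}
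Let $d\geq6$ and assume \eqref{hyp}. There are $c,C,n_0>0$, depending only on $d,R,a,\Lambda,\beta$ and the law of $\xi$, such that for $n\geq n_0$ every least squares estimator has the following properties.
\begin{enumerate}
\item[(i)] We have
$$\E\|\hat h-h_0\|^2\leq C\Big(n^{-\frac4{d+3}}+n^{-\frac{4\beta}{(\beta+2)(d-1)}}\Big).$$
In particular, the risk is $O(n^{-4/(d+3)})$ if $\beta\geq(d-1)/2$.
\item[(ii)] If $h_0$ is the support function of a ball, then $\E\|\hat h-h_0\|^2\leq Cn^{-4/(d+3)}$.
\item[(iii)] We have $\E\|\hat h-h_0\|^2\geq cn^{-4/(d-1)}$.
\end{enumerate}
\end{thm}

So the answer to {\bf Q1} is yes for all smooth bodies of positive curvature when $6\leq d\leq9$, and for balls whenever $d\geq 6$. The answer to {\bf Q2} is no, because the bound in (i) is attained when $\beta=2$.

\begin{thm}\label{sthm}
Let $d\geq6$. There are $a,\Lambda,c>0$ such that, for every large $n$, some $h_0\in C^\infty(S)$ satisfies \eqref{hyp} with $\beta=2$ and
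$$\E\|\hat h-h_0\|^2\geq cn^{-2/(d-1)}$$
for every least squares estimator.
\end{thm}

\begin{rem}
At smooth bodies of positive curvature in dimensions $6,7,8,9$, the exponents $\frac25,\frac13,\frac27,\frac14$ of Theorem \ref{KRGthm} improve to $\frac49,\frac25,\frac4{11},\frac13$. At a ball, the exponent lies between $\frac4{d+3}$ and $\frac4{d-1}$. It is thus asymptotic to twice the worst-case exponent as $d\to\infty$.
\end{rem}

\begin{rem}
We do not settle {\bf Q1} for bodies other than balls when $d\geq10$. There, (i) with $\beta=4$ gives $n^{-8/(3(d-1))}$, which lies strictly between the rates of Theorems \ref{Gthm} and \ref{KRGthm}. Nor do we determine the exact order of the risk at a fixed body. Throughout, ``minimax'' refers to the class $\HH$; estimators designed for smoother classes can be faster on those classes.
\end{rem}

The main task is to bound the bias $b=\E\hat h-h_0$. We bound the local averages of $b$ by pulling $\hat h$ towards $h_0$ near a point. This creates enough curvature to allow perturbations of both signs there. We bound the oscillation of $b$ by fitting two slightly rotated copies of $h_0$ with the same noise and averaging the errors. This is a version of the difference quotient method of Nirenberg \cite{N}; compare \cite{BS} for regularity under constraints. The bound on the variance is based on an idea of \cite{KPR}.

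Section \ref{var_sec} treats the variance. Theorems \ref{mthm} and \ref{sthm} are proved in Section \ref{pf_sec}.

\section{A concentration lemma}\label{var_sec}

From now on, $n$ is large and
$$m=d-1\geq5,\qquad t=n^{-2/(m+4)},\qquad \lambda=n^{-2/m}.$$
Thus $nt^2=t^{-m/2}$, $\lambda\leq t$ and $t=o(\lambda^{1/2})$. We put
$$\la f,g\ra_n=\frac1n\sum_i f(U_i)g(U_i),\qquad \|f\|_n^2=\la f,f\ra_n,\qquad \la\xi,f\ra_n=\frac1n\sum_i\xi_if(U_i),$$
and write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\mu)$. Constants $c,C$ depend only on the quantities listed in Theorem \ref{mthm}.

An event holds \emph{with high probability} if it fails with probability at most $C\exp(-n^c)$. An intersection of polynomially many such events holds with high probability. In the expectations below, the integrands are bounded by a polynomial in $n$ times $1+n^{-1}\sum|\xi_i|$. By the Cauchy--Schwarz inequality, the exceptional events therefore contribute less than any power of $1/n$.

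We use two theorems of Bronshtein \cite{B}. For $0<\e\leq1$, each of the following sets has an $\e$-net in the supremum norm with at most $\exp(C\e^{-m/2})$ elements:
\begin{enumerate}
\item[(B1)] the set $\HH$;
\item[(B2)] the set of convex $1$-Lipschitz functions from $[-1,1]^m$ to $[-1,1]$.
\end{enumerate}

Fix a $t$-net $\mathcal N\subset\HH$ with $|\mathcal N|\leq e^{C_0nt^2}$. For $|f|\leq2R$, Bernstein's inequality gives
$$\PP\Big(\big|\|f\|_n^2-\|f\|^2\big|>\tfrac12\|f\|^2+Ct^2\Big)\leq2e^{-(2C_0+1)nt^2}.$$
We apply this to all differences of elements of $\mathcal N$. We obtain an event $G$ with $\PP(G^c)\leq2e^{-nt^2}$ on which
\begin{equation}\label{norms}
\|h-h'\|\leq2\|h-h'\|_n+Ct,\qquad \|h-h'\|_n\leq2\|h-h'\|+Ct\qquad\text{for all }h,h'\in\HH.
\end{equation}

As in \cite{KPR}, the next lemma combines a pigeonhole argument on a net with concentration of measure. We use a weighted Hamming distance, which handles the directions and the noise together. Hypothesis \eqref{hyp} is not needed.

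\begin{lem}\label{clem}
For every $h_0\in\HH$ and every least squares estimator, there is a nonrandom $g\in\HH$ such that
$$\PP(\|\hat h-g\|>Ct)\leq3e^{-nt^2}.$$
\end{lem}

\begin{proof}
Regard $\hat h$ as a function of $Z=(Z_1,\dots,Z_n)$, where $Z_i=(U_i,\xi_i)$. Call $g\in\mathcal N$ \emph{heavy} if the event $G\cap\{\|\hat h-g\|_\infty\leq t\}$ has probability greater than $e^{-(C_0+1)nt^2}$. With probability at least $1-3e^{-nt^2}$, the estimator is within $t$ of a heavy point. It suffices to prove that any two heavy points $g,g'$ satisfy $\delta:=\|g-g'\|\leq Ct$.

Assume that $\delta\geq C_1t$, with $C_1$ large. Choose compact subsets $A,A'$ of the two events, each with probability at least $e^{-(C_0+1)nt^2}$. Define
$$\alpha(u,\xi)=(2|\xi|+4R)\big(|g(u)-g'(u)|+2t\big),\qquad
\Delta(z,z')=\sum_{i:\,z_i\neq z_i'}\big(\alpha(z_i)+\alpha(z_i')\big).$$
Then $\Delta$ is a lower semicontinuous metric on $(S\times\R)^n$.

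Let $z\in A$ and $z'\in A'$, and put $h=\hat h(z)$, $h'=\hat h(z')$. The function
$$\ell(u,\xi)=(h_0(u)+\xi-h'(u))^2-(h_0(u)+\xi-h(u))^2$$
satisfies $|\ell|\leq\alpha$. The minimality of $h'$ gives $\sum_i\ell(z_i')\leq0$. The minimality of $h$ over the convex set $\HH$ gives $\sum_i\ell(z_i)\geq n\|h-h'\|_n^2$, where the norm is that of the sample $z$. By \eqref{norms}, this norm is at least $\delta/4$. Subtracting the two inequalities, we get
\begin{equation}\label{far}
\Delta(z,z')\geq n\delta^2/16.
\end{equation}

Let $\Phi(z)=\min_{y\in A}\Delta(y,z)$. The $i$-th difference $D_i$ of the Doob martingale of $\Phi(Z)$ satisfies $|D_i|\leq\bar\alpha(Z_i)$, where
$$\bar\alpha:=\alpha+\E\alpha\leq C(1+|\xi|)\big(|g-g'|+\delta\big).$$
The last factor is bounded, is independent of $\xi$, and has $L^2(\mu)$ norm at most $2\delta$. Hence, for $|s|\leq1$,
$$\E\big[e^{sD_i}\mid Z_1,\dots,Z_{i-1}\big]\leq1+s^2\E\big[\bar\alpha^2e^{\bar\alpha}\big]\leq e^{Cs^2\delta^2}.$$
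Taking $|s|$ to be a small constant, we find
$$\PP\big(|\Phi-\E\Phi|\geq n\delta^2/32\big)\leq2e^{-cn\delta^2}.$$
Since $\Phi=0$ on $A$, inequality \eqref{far} shows that this event contains $A$ or $A'$. Therefore $e^{-(C_0+1)nt^2}\leq2e^{-cn\delta^2}$, and $\delta\leq Ct$.
\end{proof}

\begin{cor}\label{vcor}
The error $v=\hat h-h_0$ and the bias $b=\E v$ satisfy
$$\E\|v-b\|^2+\E\|v-b\|_n^2\leq Ct^2.$$
\end{cor}

\begin{proof}
The first term is at most $\E\|\hat h-g\|^2\leq Ct^2$. Since $\E\hat h\in\HH$, the second is then bounded by \eqref{norms}.
\end{proof}

\section{Proof of the main results}\label{pf_sec}

After rescaling the data, we may take $R=4$. The error $v=\hat h-h_0$ maximizes
$$F(w)=\la\xi,w\ra_n-\tfrac12\|w\|_n^2$$
over the convex set $\HH-h_0$. Consequently,
\begin{equation}\label{VI}
\la\xi-v,h-\hat h\ra_n\leq0\qquad\text{for all }h\in\HH.
\end{equation}
Both theorems use the following local form of the standard chaining bound.

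\begin{lem}\label{nlem}
Let $x\in S$, and let $Q\subset x^\perp$ be a rectangular box centered at $0$ with diameter at most $1/2$. Suppose that $h_0$ differs from an affine function by at most $M$ on $x+2Q$. Let $D\subset S$ be a Borel subset of the radial projection of $x+Q$, with $\mu(D)\geq n^{-3/4}$. Let $\chi:S\to[0,1]$ be a Borel function vanishing outside $D$. Then, with high probability,
$$|\la\xi,\chi(h-h_0)\ra_n|\leq C\lambda M\mu(D)^{1-2/m}\qquad\text{for all }h\in\HH\text{ with }\|h-h_0\|_\infty\leq M.$$
Here $C$ depends only on $d$ and the law of $\xi$.
\end{lem}

\begin{proof}
After subtracting the affine function, each such $h$ is convex and bounded by $3M$ on $x+2Q$. Map $Q$ linearly onto $[-1,1]^m$. The resulting functions are $CM$-Lipschitz on this cube. By (B2), the functions $h-h_0$ on $D$ have a $2^{-k}M$-net with at most $\exp(C2^{km/2})$ elements. For $k=0$ we use the net $\{0\}$.

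Put $N=n\mu(D)\geq n^{1/4}$ and $s=N^{1/2-2/m}$, and choose $J$ with $N^{2/m}\leq2^J<2N^{2/m}$. With high probability, $D$ contains at most $2N$ of the $U_i$, and $\sum_{U_i\in D}|\xi_i|\leq CN$.

Condition on the directions, and write $h-h_0$ as a sum of $J$ increments between successive nets plus a remainder bounded by $2^{-J}M$. The sub-Gaussian tail bound and a union bound show that, outside an event of probability $2Je^{-s^2}$, every increment $f$ of level $k$ satisfies
$$n|\la\xi,\chi f\ra_n|\leq CM2^{-k}\sqrt N\,(2^{km/4}+s).$$
Note that $s^2\geq n^{1/20}$. Since $m>4$, the sum of these bounds over $k\leq J$ is at most $CMN^{1-2/m}$. The remainder also contributes at most $CMN^{1-2/m}$. Dividing by $n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Two minimizers in \eqref{lse} agree at the points $U_i$. By \eqref{norms}, they are within $Ct$ in $L^2(\mu)$ on $G$. For (i) and (ii) we may therefore take $\hat h$ to be the unique minimizer of least $L^2(\mu)$ norm. This choice is measurable and commutes with rotations. Only Step 3 uses it.

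Write $B_r(x)$ for a geodesic cap in $S$, and fix a small dyadic number $r_*$. For each dyadic $r\leq r_*$, choose a maximal $r$-separated set $\{x_j\}\subset S$ and a smooth partition of unity $\{\chi_j\}$ with
$$\operatorname{supp}\chi_j\subset B_{2r}(x_j),\qquad \mu_j:=\int\chi_j\,d\mu\geq cr^m,\qquad r|\chi_j'|+r^2|\chi_j''|\leq C.$$
Derivatives are taken along great circles. The following statements hold together with high probability:
\begin{enumerate}
\item[(a)] For all dyadic $r\in[\lambda^{1/4},r_*]$, all $j$, and all $h\in\HH$ with $\|h-h_0\|_\infty\leq r^2$,
$$|\la\xi,\chi_j(h-h_0)\ra_n|\leq C\lambda r^m.$$
\item[(b)] Every cap of radius $\rho\in[n^{-3/(4m)},1]$ contains at least $cn\rho^m$ of the $U_i$.
\item[(c)] The event $G$ holds, and $\sup_{h\in\HH}|\la\xi,h-h_0\ra_n|\leq Ct$.
\end{enumerate}
Indeed, (a) is Lemma \ref{nlem} with $D=B_{2r}(x_j)$, $Q=[-4r,4r]^m$ and $M=Cr^2$. Statement (b) follows from the Chernoff bound on a polynomial family of caps, and (c) from a union bound over $\mathcal N$.

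\medskip\noindent
{\it Step 1: A local inequality.}
Let $M=\|v\|_\infty$. On each great circle, $v''=L\hat h-Lh_0-v\geq-C$. Thus $|v'|\leq2M/\tau+C\tau$ almost everywhere, for every $\tau>0$, and so
\begin{equation}\label{lip}
|v'|\leq C\sqrt M.
\end{equation}
For $x\in S$ and dyadic $r\in[\lambda^{1/4},r_*]$, define
$$\eta=\eta_x=\sum_j\omega_j\chi_j,\qquad \omega_j=e^{-\dist(x,x_j)/r}.$$
Then $\eta$ is comparable to $e^{-\dist(x,\cdot)/r}$, and
$$r|\eta'|+r^2|\eta''|\leq C\eta,\qquad \sum_j\omega_j\leq C.$$

\noindent{\bf Claim.} There is a constant $C_2\geq1$ with the following property. If (a) holds, $r\geq C_2\sqrt M$, and $\psi\in C^2(S)$ satisfies $|L\psi|\leq a\eta/2$, then
\begin{equation}\label{loc}
\la v,\eta v\ra_n+|\la\xi-v,\psi\ra_n|\leq C\lambda r^m.
\end{equation}

To prove it, let $h=\hat h+s(\psi-\eta v)$ with $s>0$ small. On each great circle,
$$Lh=(1-s\eta)L\hat h+s\big(\eta Lh_0-2\eta'v'-\eta''v+L\psi\big).$$
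By \eqref{lip}, $|2\eta'v'+\eta''v|\leq C\eta/C_2\leq a\eta/2$ if $C_2$ is large. Hence $Lh\geq0$. Moreover $\|\hat h\|_\infty\leq R/2+r_*^2<R$, so $h\in\HH$ for small $s$. Now \eqref{VI} and (a) give
$$\la\xi-v,\psi\ra_n+\la v,\eta v\ra_n\leq\la\xi,\eta v\ra_n=\sum_j\omega_j\la\xi,\chi_jv\ra_n\leq C\lambda r^m.$$
The same holds for $-\psi$, which proves the Claim.

\medskip\noindent
{\it Step 2: A uniform bound, and local averages of the bias.}
Assume (a)--(c). From $F(v)\geq F(0)=0$ and (c) we get $\|v\|_n^2\leq Ct$, and hence $\|v\|^2\leq Ct$. As $v$ is $2R$-Lipschitz, this gives $M^{m+2}\leq Ct$. In particular, $M$ is small.

Suppose that $M>\lambda^{1/2}$. Choose $x$ with $|v(x)|=M$ and a dyadic $r\in[C_2\sqrt M,2C_2\sqrt M]$. By \eqref{lip}, we have $|v|\geq M/2$ and $\eta_x\geq c$ on a cap of radius $c\sqrt M$. Then (b) and \eqref{loc} with $\psi=0$ give
$$cM^{2+m/2}\leq\la v,\eta_xv\ra_n\leq C\lambda M^{m/2}.$$
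In either case, we conclude that
\begin{equation}\label{sup}
\|v\|_\infty\leq C\lambda^{1/2}\qquad\text{with high probability}.
\end{equation}
Summing (a) over $j$ at the scale $r_*$, we also get
\begin{equation}\label{energy}
\E F(v)\leq\E\la\xi,v\ra_n\leq C\lambda.
\end{equation}

By \eqref{sup}, the Claim applies to every dyadic $r\in[C_3\lambda^{1/4},r_*]$, for a suitable $C_3$. Use it with $\eta=\eta_{x_j}$ and $\psi=cr^2\chi_j$. Since $\E\la\xi,\chi_j\ra_n=0$, we obtain
$$|\E\la v,\chi_j\ra_n|\leq C\lambda r^{m-2}.$$
Furthermore, $\la b,\chi_j\ra=\E\la v,\chi_j\ra_n-\E\la v-b,\chi_j\ra_n$, and the Cauchy--Schwarz inequality gives
$$\big(\E\la v-b,\chi_j\ra_n\big)^2\leq\mu_j\,\E\la(v-b)^2,\chi_j\ra_n.$$
There are at most $Cr^{-m}$ indices $j$. Corollary \ref{vcor} therefore yields
\begin{equation}\label{low}
\sum_j\frac{\la b,\chi_j\ra^2}{\mu_j}\leq C\big(\lambda^2r^{-4}+t^2\big).
\end{equation}

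\medskip\noindent
{\it Step 3: The bias under small rotations.}
Let $T_s$ be the rotation by the angle $s\in(0,1]$ in an oriented two-dimensional subspace, and put $h_\pm=h_0\circ T_{\pm s/2}$. Both functions satisfy \eqref{hyp}. At the point $x$ of a great circle with unit tangent $e$, we have
$$L(h_0\circ T_s)=D^2h_0(T_sx)(T_se,T_se).$$
This is a $C^{\beta-2}$ function of $s$, and $\beta-2\leq2$. Its symmetric second differences are thus $O(s^{\beta-2})$. Since $Lh_0\geq a$, it follows that
\begin{equation}\label{mid}
\tfrac12(Lh_++Lh_-)\leq(1+\delta_s)Lh_0,\qquad \delta_s=Cs^{\beta-2}.
\end{equation}
For a ball, $Lh_0$ is constant, and we may take $\delta_s=0$.

Let $v_\pm$ be the errors of the estimator when the true support function is $h_\pm$, computed from the same $U_i$ and $\xi_i$. The rotation invariance of $\mu$ and $\HH$ gives
\begin{equation}\label{inv}
\E v_\pm=b\circ T_{\pm s/2},\qquad \E F(v_\pm)=\E F(v).
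\end{equation}
Put $w=(v_++v_-)/2$. Since $Lv_\pm\geq-Lh_\pm$, inequality \eqref{mid} shows that $h_0+w/(1+\delta_s)$ is a support function. By \eqref{sup} for $v_\pm$, it belongs to $\HH$ with high probability. As $F$ is concave and $F(0)=0$, we then have
$$(1+\delta_s)F(v)\geq(1+\delta_s)F\Big(\frac w{1+\delta_s}\Big)\geq F(w)
=\frac{F(v_+)+F(v_-)}2+\frac18\|v_+-v_-\|_n^2.$$
On taking expectations, the leading terms cancel by \eqref{inv}. With \eqref{energy}, this leaves
$$\E\|v_+-v_-\|_n^2\leq C(\lambda\delta_s+t^2).$$
The function $(v_+-v_-)/2$ is the difference of the two elements $(h_++h_-+v_\pm)/2$ of $\HH$, so \eqref{norms} applies to it. Jensen's inequality and \eqref{inv} now give
\begin{equation}\label{high}
\|b\circ T_s-b\|^2\leq C(\lambda\delta_s+t^2).
\end{equation}

\medskip\noindent
{\it Step 4: Proof of (i) and (ii).}
Let $r\in[C_3\lambda^{1/4},r_*]$ be dyadic. The symmetric kernel $\kappa(x,y)=\sum_j\chi_j(x)\chi_j(y)/\mu_j$ has integral one in each variable. Hence
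\begin{equation}\label{split}
\|b\|^2=\sum_j\frac{\la b,\chi_j\ra^2}{\mu_j}+\frac12\iint\kappa(x,y)\,(b(x)-b(y))^2\,d\mu(x)\,d\mu(y).
\end{equation}
Also, $\kappa\,\mu\otimes\mu\leq C\nu$, where $\nu=r^{-m}\mathbf 1_{\{\dist(x,y)\leq4r\}}\,\mu\otimes\mu$.

Choose independently a point $X$ with law $\mu$, a uniformly distributed oriented plane, and a uniform angle $s\in[0,8r]$. Let $P$ be the orthogonal projection onto the plane. The distance $\vartheta=\dist(X,T_sX)$ satisfies
$$\sin(\vartheta/2)=|PX|\sin(s/2).$$
The event $|PX|\geq3/4$ has a positive probability depending only on $d$. On this event, $s\mapsto\vartheta$ has derivative in $(0,1]$ and its range covers $[0,4r]$. So the law of $\vartheta$ has density at least $c/r$ on $[0,4r]$. Under $\nu$, the distance has density at most $C/r$ there.

An $O(d)$-invariant measure on $S\times S$ is determined by its image under the distance. Thus $\nu$ is at most $C$ times the law of $(X,T_sX)$. Inserting \eqref{low} and \eqref{high} into \eqref{split}, we obtain
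$$\|b\|^2\leq C\big(\lambda^2r^{-4}+\lambda\delta_{8r}+t^2\big).$$
For (i), take $r$ comparable to $C_3\lambda^{1/(\beta+2)}$. This gives $\|b\|^2\leq C(\lambda^{2\beta/(\beta+2)}+t^2)$. For (ii), take $r=r_*$. Since $\delta_{8r}=0$ and $\lambda\leq t$, this gives $\|b\|^2\leq Ct^2$. Both statements now follow from Corollary \ref{vcor}. The last sentence of (i) holds because $\lambda^{2\beta/(\beta+2)}\leq t^2$ exactly when $\beta\geq m/2$.

\medskip\noindent
{\it Step 5: Proof of (iii).}
Let $I$ be the set of indices $i$ such that $|U_i-U_j|>2\lambda^{1/2}$ for all $j\neq i$. As $\lambda^{m/2}=1/n$, we have $\E|I|\geq cn$. Fix a smooth $\phi:\R\to[0,1]$ with support in $(-1,1)$ and $\phi(0)=1$, and put
$$w(x)=c_1\lambda\sum_{i\in I}\sign(\xi_i)\,\phi\big(|x-U_i|^2/\lambda\big).$$
The summands have disjoint supports, so $|Lw|\leq a$ if $c_1$ is small. Therefore
\begin{equation}\label{bump}
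h_0+w\in\HH,\qquad \|w\|_\infty\leq c_1\lambda,\qquad \E\la\xi,w\ra_n\geq c\lambda.
\end{equation}
It follows that $\E\la\xi,v\ra_n\geq\E F(v)\geq\E F(w)\geq c\lambda$.

Let $f$ be convex on a ball of $\R^m$ centered at $0$. Averaging the inequalities
$$2f(y/2)-f(y)\leq f(0)\leq\tfrac12(f(y)+f(-y))$$
over $y$ shows that $|f(0)|$ is at most a dimensional constant times the mean of $|f|$. We apply this to $f(y)=v(x+y)+C|y|^2$, which is convex near the origin of $x^\perp$. For $0<\rho\leq r_*$, we get
$$|v(x)|\leq C\rho^2+C\rho^{-m}\int_{B_\rho(x)}|v|\,d\mu.$$
Take $\rho=\e\lambda^{1/2}$ with $0<\e<1$. The function $W=(n\rho^m)^{-1}\sum_i|\xi_i|\mathbf 1_{B_\rho(U_i)}$ satisfies $\E\|W\|^2\leq C\e^{-m}$. Hence
$$c\lambda\leq\E\la\xi,v\ra_n\leq C\e^2\lambda+C\,\E\la|v|,W\ra\leq C\e^2\lambda+C\e^{-m/2}\big(\E\|v\|^2\big)^{1/2}.$$
A small fixed $\e$ gives $\E\|v\|^2\geq c\lambda^2$, which is (iii).
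\end{proof}

\begin{proof}[Proof of Theorem \ref{sthm}]
We corrugate the unit ball so that one radius of curvature is small in most directions. The number $a\in(0,1/4)$ will be fixed in Step 2. In this proof, $c$ and $C$ do not depend on $a$, while $c_a$ and $C_a$ may.

\medskip\noindent
{\it Step 1: The body.}
Write $x=(\omega\cos\theta,\sin\theta)\in S$, where $\omega\in S^{m-1}$ and $\theta$ is the latitude. Choose a smooth periodic function $p$ such that $p''\geq-1+2a$, with equality on a fraction at least $1-a$ of each period. Choose $\zeta\in C_c^\infty(-\pi/2,\pi/2)$ with $0\leq\zeta\leq1$ and $\mu(\zeta\neq1)\leq a$. For large $k$, set
$$h_0=1+k^{-2}\zeta(\theta)p(k\theta),\qquad q=1+\zeta(\theta)p''(k\theta)\geq2a.$$
The principal radius along the meridians is $\partial_\theta^2h_0+h_0=q+O(C_a/k)$. The other radii are $h_0-\tan\theta\,\partial_\theta h_0=1+O(C_a/k)$. Thus \eqref{hyp} holds with $\beta=2$ and with $\Lambda$ independent of $k$.

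For large $k$ we have $\mu(q\neq2a)\leq3a$ and $\int q\,d\mu\leq2$. H\"older's inequality gives
\begin{equation}\label{smallq}
\int q^{1/m}\,d\mu\leq(2a)^{1/m}+2^{1/m}(3a)^{1-1/m}\leq Ca^{1/m}.
\end{equation}
By \eqref{sup}, there is $\rho=C_a\lambda^{1/4}$, independent of $k$, such that $\|v\|_\infty\leq\rho^2$ with high probability. We take $k=\e/\rho$, where $\e>0$ is small and depends on $a$. Then
\begin{equation}\label{close}
\|h_0-1\|_\infty\leq C_a\lambda^{1/2}.
\end{equation}

\medskip\noindent
{\it Step 2: The error has small correlation with the noise.}
Cut $S$ into two polar caps of radius comparable to $\rho$ and zones of latitude of width comparable to $\rho q^{-1/2}$. Cut each zone into sectors, using the Voronoi cells of a maximal $(\rho/\cos\theta)$-separated subset of $S^{m-1}$.

If $\e$ is small enough, $q$ varies by at most $a$ over distances $C\rho a^{-1/2}$. On each piece $D$, and within that distance of it, $q$ is therefore comparable to its value $q_D$ at a chosen point $x_D\in D$. In particular, $\mu(D)$ is comparable to $\rho^mq_D^{-1/2}$.

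For large $n$, the piece $D$ lies in the radial projection of $x_D+Q$. Here $Q\subset x_D^\perp$ is a box with side $C\rho q_D^{-1/2}$ along the meridian and sides $C\rho$ in the other directions. On $x_D+2Q$, in the corresponding coordinates,
$$0\leq D^2h_0\leq C\operatorname{diag}(q_D,1,\dots,1).$$
Indeed, $h_0=q=1$ near the poles. Elsewhere, the direction of the meridian changes by at most $C_a\rho$ across the box. It follows that $h_0$ is within $C\rho^2$ of an affine function on $x_D+2Q$.

Apply Lemma \ref{nlem} with $\chi=\mathbf 1_D$ and $M=C\rho^2$, and sum over the pieces. With high probability,
$$\la\xi,v\ra_n\leq C\lambda\sum_D\rho^2\mu(D)^{1-2/m}\leq C\lambda\sum_D\mu(D)q_D^{1/m}\leq C\lambda a^{1/m},$$
where we used \eqref{smallq}. On the other hand, \eqref{bump} for the unit ball provides $w$ with
$$1+w\in\HH,\qquad \|w\|_\infty\leq C\lambda,\qquad \E\la\xi,w\ra_n\geq c_0\lambda,$$
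and $c_0$ does not depend on $a$. We now fix $a$ so small that $\E\la\xi,v\ra_n\leq c_0\lambda/2$ for large $n$.

\medskip\noindent
{\it Step 3: Conclusion.}
Use \eqref{VI} with $h=1+w$. By \eqref{close},
$$\la\xi,1-h_0\ra_n+\la\xi,w\ra_n-\la\xi,v\ra_n\leq\la v,1-h_0+w\ra_n\leq C_a\lambda^{1/2}\|v\|_n.$$
The left side has expectation at least $c_0\lambda/2$. Hence $\E\|v\|_n\geq c_a\lambda^{1/2}$. Since $t=o(\lambda^{1/2})$, inequality \eqref{norms} gives $\E\|v\|^2\geq c_a\lambda=c_an^{-2/(d-1)}$ for large $n$.
\end{proof}

\end{document}
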